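\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathsf P}}
\def\E{{\mathsf E}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\cF{\mathcal F}
\def\cA{\mathcal A}
\def\one{{\bf 1}}
\def\eps{\varepsilon}

\begin{document}

\title[Trace-reinforced ants on series-parallel graphs]
{Trace-reinforced ants on series-parallel graphs: non convergence and random limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the trace-reinforced ant process, successive random walks cross a finite graph from a nest to a source of food, and reinforce every edge they use. Kious, Mailler and Schapira conjectured that the normalized edge weights converge a.s. to a deterministic limit. We disprove this in two ways, both on simple series-parallel graphs. On one graph the normalized weights a.s. fail to converge, and on others they have arbitrarily many possible limits. The method is stochastic approximation. We close by showing that the conjectured behavior does occur on any bridgeless graph, once the food is placed at the end of a long enough path.
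\end{abstract}

\maketitle

\section{Introduction}

Our subject is the trace-reinforced ant process on a finite connected graph $G$ with two marked vertices, the nest $N$ and the food $F$.

In this process each edge $e$ carries a weight $W_e(n)$, with $W_e(0)=1$. Given the past $\cF_n$, the $(n+1)$-th ant performs a random walk started at $N$ and stopped at $F$. It leaves each vertex by an edge $e$ chosen with probability proportional to $W_e(n)$. Its \emph{trace} $T_{n+1}$ is the set of edges it crosses at least once, and
$$W_e(n+1)=W_e(n)+\one_{\{e\in T_{n+1}\}}.$$

The model is due to Kious, Mailler and Schapira \cite{KMS2}. Variants in which only one path inside the trace is reinforced are studied in \cite{KMS1,MV,AM}. It is proved in \cite{KMS2} that $W(n)/n$ converges a.s. to a deterministic limit in four cases: when $G\setminus\{F\}$ is a tree and $N$ is joined to $F$ by a single edge, when $G$ consists of two parallel paths of length at least two, and on two graphs with four and five edges. Conjecture 1.1 of \cite{KMS2} asserts the same for every finite graph with no multiple edge at $F$. To our knowledge it has remained open.

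\medskip
We show that both the existence of the limit and its deterministic character can fail. Recall that $G$ is \emph{series-parallel} if it is built from single edges by series and parallel compositions, with $N$ and $F$ as its terminals.

\begin{theorem}\label{main}
The trace-reinforced ant process has the following properties.
\begin{itemize}
\item[(i)] There is a simple series-parallel graph on which, with probability one, $W(n)/n$ does not converge.
\item[(ii)] For every $k\ge1$ there is a simple series-parallel graph on which at least $2^k$ distinct vectors $\chi$ satisfy $\P(W(n)/n\to\chi)>0$.
\end{itemize}
In all these graphs $F$ has degree one, and a.s. $\liminf W_e(n)/n>0$ for every edge $e$.
\end{theorem}

This contrasts with the loop-erased ant process, whose normalized weights converge a.s. on every series-parallel graph \cite{KMS1}. It is closer to what happens for vertex-reinforced random walks. Bena\"im, Raimond and Schapira \cite{BRS} found several coexisting limits on a complete graph, and Bena\"im \cite{B} gave a non convergent example by using a non symmetric interaction matrix.

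We take our strategy from \cite{BRS}. The equilibria of a mean field in high dimension are reduced to a few scalar equations, and the linearization then decides which of them are limits of the random process. What is new is the construction that makes such a reduction possible. Join two vertices by many long disjoint paths. At equilibrium, the conductance of this bundle turns out to be very large or very small according to whether the \emph{sum} of the voltages at its ends is above or below a threshold, which we are free to choose. On the other hand, the bundle acts on the network through the \emph{difference} of these voltages. Two bundles therefore interact in a non symmetric way, although each ant performs a reversible walk. This lets us build the familiar activator--inhibitor oscillator. The resulting graphs are large, and we do not describe the set of limit points in (i).

The conjecture of \cite{KMS2} has a further clause: all limiting weights should be positive when $N$ and $F$ are at distance at least $2$. This fails for a much simpler reason. Take a triangle $\{x,y,F\}$ and attach $N$ to $x$ by an edge. The weights of the triangle evolve as if the nest were $x$. On that graph, \cite{KMS2} shows that the weights of $xy$ and $yF$ are a.s. $o(n)$.

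Sections \ref{sec-form} and \ref{sec-lim} concern a general class of graphs, and relate the possible limits of $W(n)/n$ to the equilibria of a vector field. In Section \ref{sec-circ} we construct our graphs, analyze their equilibria and deduce Theorem \ref{main}. Section \ref{sec-tail} contains a general convergence result for the case where the food is far away.

\section{An electrical formalism for the ant process}\label{sec-form}

Let $H$ be a finite connected simple graph without bridges, with edge set $E$ and two distinct marked vertices $N$ and $O$. Let $D\ge2$ be an integer. From now on, $G$ is obtained from $H$ by attaching at $O$ a path of $D$ edges, the \emph{tail}, whose other end is $F$.

Every ant crosses the whole tail, so its edges have weight $n+1$ at time $n$. It is thus enough to study
$$X_n:=\Big(\frac{W_e(n)}{n+1}\Big)_{e\in E}\in(0,1]^E.$$
For $w\in(0,\infty)^E$, let $p_e(w)$ be the probability that $e$ belongs to the trace when $H$ has weights $w$ and the tail has weights $1$. Set $\Phi(w):=p(w)-w$ and $\gamma_n:=1/(n+2)$. Then
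\begin{equation}\label{sa}
X_{n+1}=X_n+\gamma_n\big(\Phi(X_n)+\xi_{n+1}\big),
\end{equation}
where $\xi_{n+1}(e):=\one_{\{e\in T_{n+1}\}}-p_e(X_n)$ satisfies $\E[\xi_{n+1}\mid\cF_n]=0$.

We view weights as conductances and write $r_e:=1/w_e$. The following facts can be found in \cite[Chapter 2]{LP}. In a connected network with a grounded vertex, the Green function $g(v,v')$ is the voltage at $v'$ when a unit current enters at $v$. It is symmetric, it satisfies $0\le g(v,v')\le g(v,v)$, and $g(v,v)$ is at most the resistance of any path from $v$ to the ground. If several vertices are grounded and a unit current enters at $N$, the current leaving through one of them is the probability that the walk from $N$ hits it first. Note also that if $g$ is the Green function of $H$ grounded at $O$, then that of $G$ grounded at $F$ equals $D+g$ on $H$.

A \emph{strand} is a path of $H$ from a vertex $x$ to a vertex $y\ne x$, whose inner vertices have degree two and differ from $N$ and $O$. A single edge is a strand. Given a strand, number its edges $1,\dots,\ell$ starting from $x$. Let $g$ be the Green function, grounded at $O$, of the connected network obtained by deleting the strand from $H$. Set
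\begin{equation}\label{data}
\begin{gathered}
u_x:=D+g(N,x),\qquad u_y:=D+g(N,y),\\
a:=D+g(x,x),\qquad b:=D+g(y,y),\qquad \beta:=D+g(x,y),\\
A_i:=a+r_1+\dots+r_i,\qquad B_i:=b+r_i+\dots+r_\ell,
\end{gathered}
\end{equation}
with $A_0=a$ and $B_{\ell+1}=b$.

\begin{lemma}\label{formula}
The probability that the $i$-th edge of the strand is crossed is
\begin{equation}\label{pi}
p_i=\frac{u_xB_i+u_yA_i-\beta(u_x+u_y)}{A_iB_i-\beta^2}.
\end{equation}
Moreover $p_i\ge\max(u_x/A_i,\,u_y/B_i)$.
\end{lemma}

\begin{proof}
Replace edge $i$ by two edges of resistance $r_i$, joining its endpoints to a new vertex $\partial$. Then $p_i$ is the probability of hitting $\partial$ before $F$. Ground $\partial$ and $F$, and let a unit current enter at $N$. Let $I_x$ and $I_y$ be the currents flowing to $\partial$ from $x$ and from $y$. The voltage at $x$ equals $(A_i-a)I_x$ by Ohm's law, and $u_x-aI_x-\beta I_y$ by superposition. Arguing in the same way at $y$, we obtain
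$$A_iI_x+\beta I_y=u_x,\qquad \beta I_x+B_iI_y=u_y.$$
Since $p_i=I_x+I_y$, this gives \eqref{pi}.

Now run the walk in continuous time, with the conductances as jump rates. The two edges leading to $\partial$ act as killing rates, so deleting one of them decreases the probability of being killed. If we delete the one on the side of $y$, the computation above gives $I_x=u_x/A_i$. The other bound is symmetric.
\end{proof}

\begin{lemma}\label{noise}
The law of the trace $T$ depends smoothly on $w\in(0,\infty)^E$, and its support does not depend on $w$. The covariance matrix of $(\one_{\{e\in T\}})_{e\in E}$ is positive definite.
\end{lemma}

\begin{proof}
As in the previous proof, the probability of avoiding a given set of edges is a hitting probability. It is therefore smooth in $w$, and so is the law of $T$ by inclusion--exclusion. The possible values of $T\cap E$ are the edge sets of the connected subgraphs of $H$ containing $N$ and $O$. Since $H$ has no bridge, they include $E$ and all the sets $E\setminus\{e\}$. Hence no nonzero linear combination of the indicators is a.s. constant.
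\end{proof}

\section{The possible limits}\label{sec-lim}

\subsection{The mean field and its equilibria}

For $e\in E$, let $d(e)$ be one plus the distance from $O$ to the nearer endpoint of $e$. Set $q:=D/(D-1)$ and
$$\Delta:=\prod_{e\in E}\big[q^{-d(e)},1\big].$$
An \emph{equilibrium} is a point $w\in\Delta$ with $p(w)=w$. It is \emph{linearly stable} if all eigenvalues of the Jacobian matrix $\Phi'(w)$ have negative real part, and \emph{linearly unstable} if at least one has positive real part.

\begin{lemma}\label{box}
One has $p(\Delta)\subset\Delta$.
\end{lemma}

\begin{proof}
Let $d=d(e)$. A shortest path from $O$ to the nearer endpoint of $e$ avoids $e$, and its edges $e_1,\dots,e_{d-1}$ satisfy $d(e_i)=i$. Lemma \ref{formula}, applied to the strand $\{e\}$, shows that for all $w$,
\begin{equation}\label{lower}
p_e(w)\ge\frac{D}{D+r_{e_1}+\dots+r_{e_{d-1}}+r_e}.
\end{equation}
It remains to note that $D+q+\dots+q^d=Dq^d$.
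\end{proof}

\begin{proposition}\label{limits}
Almost surely all limit points of $(X_n)$ belong to $\Delta$, and if $(X_n)$ converges, its limit is an equilibrium.
\end{proposition}

\begin{proof}
We show by induction on $d=d(e)$ that a.s. $\liminf X_n(e)\ge q^{-d}$. By \eqref{lower} and the induction hypothesis,
$$p_e(X_n)\ge\frac{D}{Dq^{d-1}+o(1)+1/X_n(e)}.$$
As $X_n(e)\ge1/(n+1)$, the series $\sum_n p_e(X_n)$ diverges. Set $y_n:=\frac1n\sum_{m<n}p_e(X_m)$. L\'evy's extension of the Borel--Cantelli lemma \cite[Theorem 12.15]{W} then gives $X_n(e)/y_n\to1$ a.s. Thus
$$(n+1)(y_{n+1}-y_n)=p_e(X_n)-y_n\ge y_n\Big(\frac{D-o(1)}{1+Dq^{d-1}y_n}-1\Big).$$
Fix $y<q^{-d}$, so that $1+Dq^{d-1}y<D$. There is $c>0$ such that, for large $n$, $y_n\le y$ implies $y_{n+1}\ge(1+c/n)y_n$. Since $\sum1/n=\infty$ and $y_{n+1}-y_n\to0$, it follows that $\liminf y_n\ge y$. This completes the induction.

By the law of large numbers for martingales with bounded increments,
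\begin{equation}\label{cesaro}
X_n-\frac1n\sum_{m<n}p(X_m)\longrightarrow0\qquad\text{a.s.}
\end{equation}
The second assertion follows, because $p$ is continuous at every point of $\Delta$.
\end{proof}

\subsection{Unstable equilibria are not limits}

The next two theorems are of a classical kind, see \cite{P,BD,B2} and \cite[Section 3]{BRS}. We will not know that our equilibria are isolated, so we need to exclude all the unstable ones at once. For this reason we give a proof, which follows Pemantle's two-step argument \cite{P}. Set $\sigma_m^2:=\sum_{n\ge m}\gamma_n^2\sim1/m$.

\begin{theorem}\label{nonconv}
The event that $(X_n)$ converges to some linearly unstable equilibrium has probability zero.
\end{theorem}

\begin{proof}
Fix a linearly unstable equilibrium $\chi$. We will find an open ball $U$ centered at $\chi$ such that a.s. $(X_n)$ does not converge to an equilibrium in $U$. This suffices, since countably many such balls cover the set of linearly unstable equilibria.

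Write $\RR^E=V^u\oplus V^{cs}$, where the two summands are the spectral subspaces of $\Phi'(\chi)$ for the eigenvalues of positive and of nonpositive real part. Decompose $w-\chi=w^u+w^{cs}$ accordingly. The center-stable manifold theorem (see \cite{K} and \cite[Theorem III.7]{S}) provides a $C^2$ map $\psi$ from a neighborhood of $0$ in $V^{cs}$ to $V^u$, with $\psi(0)=0$ and $\psi'(0)=0$, such that near $\chi$ the manifold $\{w^u=\psi(w^{cs})\}$ is tangent to $\Phi$ and contains all zeros of $\Phi$.

Set $\zeta(w):=w^u-\psi(w^{cs})$. The $C^1$ map $\zeta'\Phi$ vanishes where $\zeta$ does. Hence $\zeta'(w)\Phi(w)=\Lambda(w)\zeta(w)$, where $\Lambda$ is continuous and $\Lambda(\chi)$ is the restriction of $\Phi'(\chi)$ to $V^u$. Choose a Euclidean norm on $V^u$ for which $\langle\Lambda(\chi)z,z\rangle>0$ when $z\ne0$. Take $U$ so small that this remains true for $\Lambda(w)$, $w\in U$.

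Let $Z_n:=\zeta(X_n)$. When $n$ is large and $X_n\in U$, \eqref{sa} gives
$$Z_{n+1}=Z_n+\gamma_n\Lambda(X_n)Z_n+\gamma_n\zeta'(X_n)\xi_{n+1}+O(\gamma_n^2).$$
We have $|Z_n+\gamma_n\Lambda(X_n)Z_n|\ge|Z_n|$. By Lemma \ref{noise}, the conditional second moment of $\zeta'(X_n)\xi_{n+1}$ is bounded below. The remainder contributes $O(|Z_n|\gamma_n^2+\gamma_n^3)$ to $|Z_{n+1}|^2$. So, after shrinking $U$, there are $c,C>0$ such that for large $n$, on $\{X_n\in U\}$,
\begin{gather}
\E[\,|Z_{n+1}|^2\mid\cF_n]\ge|Z_n|^2+c\gamma_n^2,\label{z1}\\
\E[\,|Z_{n+1}|\mid\cF_n]\ge|Z_n|-C\gamma_n^2,\qquad |Z_{n+1}-Z_n|\le C\gamma_n.\label{z2}
\end{gather}

Let $\cA_m$ be the event that $X_n\in U$ for all $n\ge m$ and $Z_n\to0$. We have to show that $\P(\cA_m)=0$ for every $m$. Take $m$ large, and let $\tau$ be the first $n\ge m$ such that $X_n\notin U$ or $|Z_n|\ge\sqrt c\,\sigma_m/2$. On $\{\tau>m\}$ we have $|Z_{n\wedge\tau}|^2\le c\sigma_m^2/2$ for all $n\ge m$. Summing \eqref{z1} thus gives
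$$\P(\tau=\infty\mid\cF_m)\le1/2.$$

Suppose now that $\tau<\infty$ and $X_\tau\in U$. Consider the martingale part of $(|Z_n|)_{n\ge\tau}$, started from $0$ and stopped when $X_n$ leaves $U$. By \eqref{z2} it converges, and given $\cF_\tau$ its limit is centered with variance at most $C^2\sigma_m^2$. On $\cA_m$ this limit is at most
$$-|Z_\tau|+C\sigma_m^2\le-\sqrt c\,\sigma_m/4.$$
By Cantelli's inequality, this has conditional probability at most $C^2/(C^2+c/16)$.

Consequently $\P(\cA_m\mid\cF_m)\le1-c'$ for some $c'>0$ and all large $m$. The events $\cA_m$ increase with $m$, so L\'evy's zero-one law shows that each has probability zero.
\end{proof}

\subsection{Stable equilibria are possible limits}

\begin{theorem}\label{conv}
If $\chi$ is a linearly stable equilibrium, then $\P(X_n\to\chi)>0$.
\end{theorem}

\begin{proof}
For a suitable Euclidean norm and some $c,r>0$, we have $2\langle\Phi(w),w-\chi\rangle\le-c|w-\chi|^2$ on the ball $U$ of radius $r$ around $\chi$. By \eqref{sa} there is a constant $C$ such that
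$$|X_n-\chi|^2+C\sigma_n^2+c\sum_{i=m}^{n-1}\gamma_i|X_i-\chi|^2,\qquad n\ge m,$$
stopped when $X_n$ leaves $U$, is a nonnegative supermartingale. On the event
\begin{equation}\label{start}
|X_m-\chi|^2+C\sigma_m^2\le r^2/2,
\end{equation}
the process therefore stays in $U$ forever with conditional probability at least $1/2$. When it does, $|X_n-\chi|$ converges and $\sum\gamma_n|X_n-\chi|^2<\infty$, so that $X_n\to\chi$.

Finally, $\chi=p(\chi)$ is a convex combination of indicators of possible traces. By Lemma \ref{noise}, every finite sequence of possible traces has positive probability. Hence \eqref{start} has positive probability for large $m$.
\end{proof}

\section{The case of a circuit with switches}\label{sec-circ}

In this section $\|\cdot\|$ denotes the supremum norm and the associated operator norm.

\subsection{Circuits and their graphs}

A \emph{circuit} consists of:
\begin{itemize}
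\item a finite connected simple graph $\Gamma$, the \emph{core}, with edge set $E_0$ and two distinct marked vertices $N$ and $O$;
\item $k$ disjoint pairs of vertices $\{x_j,y_j\}$, the \emph{switches}, such that $\Gamma$ has no bridge once the edges $x_jy_j$ are added;
\item thresholds $\theta_1,\dots,\theta_k>0$.
\end{itemize}
For $\omega\in[1/2,1]^{E_0}$ and $s\in[0,1)^k$, let $\Gamma(\omega,s)$ be the network formed by the core with conductances $\omega$, and by the edges $x_jy_j$ with conductances $s_j/(1-s_j)$. Let $g_{\omega,s}$ be its Green function grounded at $O$. For $e\in E_0$, replace $e$ by two edges of conductance $\omega_e$ joining its endpoints to a new vertex $\partial$, and let $g^e_{\omega,s}$ be the Green function of this network grounded at $\partial$.

\begin{lemma}\label{smooth}
The functions $g_{\omega,s}$ and $g^e_{\omega,s}$ extend smoothly to $(\omega,s)\in[1/2,1]^{E_0}\times[0,1]^k$.
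\end{lemma}

\begin{proof}
By Kirchhoff's formula, each value of a Green function is a quotient of two sums of products of conductances. The numerator runs over certain spanning forests, and the denominator over all spanning trees. After multiplication by $\prod_j(1-s_j)$, both are polynomials in $(\omega,s)$. The switches are disjoint and the core is connected, so some spanning tree contains exactly those switches for which $s_j\ge1/2$. Thus the denominator does not vanish.
\end{proof}

The value $s_j=1$ corresponds to a short circuit. Define, for $s\in[0,1]^k$,
\begin{align*}
f_j(s)&:=g_{\one,s}(N,x_j)+g_{\one,s}(N,y_j)-\theta_j,\\
J_{ij}(s)&:=s_j(1-s_j)\,\frac{\partial f_i}{\partial s_j}(s).
\end{align*}
We call $s$ a \emph{rest state} if for every $j$,
$$f_j(s)>0\ \Rightarrow\ s_j=1,\qquad\qquad f_j(s)<0\ \Rightarrow\ s_j=0.$$
A rest state is \emph{strict} if no $f_j(s)$ vanishes. It is \emph{unstable} if $J(s)$ has an eigenvalue with positive real part.

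Given integers $D\ge2|E_0|$ and $\ell>|E_0|$, construct $H$ from the core by joining $x_j$ to $y_j$, for each $j$, by
$$K_j:=\Big\lceil\exp\Big(\frac{\ell}{2D-1+\theta_j}\Big)\Big\rceil$$
new paths of length $\ell$. These paths form the $j$-th \emph{bundle}, and from now on the word strand refers to them. Let $G_{D,\ell}$ be the graph $H$ with a tail of length $D$.

Let $w\in\Delta$. We write $\omega$ for its restriction to $E_0$, and $\rho_\sigma$ for the total resistance of a strand $\sigma$. The conductance of the $j$-th bundle is $c_j:=\sum_\sigma1/\rho_\sigma$, the sum being over its strands. We define $s=s(w)$ by $s_j:=c_j/(1+c_j)$.

The phrase ``for large $D$ and $\ell$'' will mean for all $D\ge D_0$ and all $\ell\ge\ell_0(D)$. Set
$$\eps:=e^{-\ell/D^3}.$$
The next three subsections prove the following result.

\begin{proposition}\label{transfer}
Let a circuit be given.
\begin{itemize}
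\item[(i)] If all its rest states are unstable, then for large $D$ and $\ell$ all equilibria on $G_{D,\ell}$ are linearly unstable.
\item[(ii)] If $s^*$ is a strict rest state, then for large $D$ and $\ell$ there is a linearly stable equilibrium $w$ on $G_{D,\ell}$ with $\|s(w)-s^*\|\le\eps$.
\end{itemize}
\end{proposition}

All the estimates below are stated for large $D$ and $\ell$, and are uniform over the weights and the strands under consideration. Constants in $O(\cdot)$ depend only on the circuit, while those in $O_D(\cdot)$ may also depend on $D$. A term $o(1)$ tends to $0$ as $\ell\to\infty$ with $D$ fixed.

\subsection{The equilibria}

For $w\in\Delta$ and $e\in E_0$ we have $d(e)\le|E_0|$, whence
\begin{equation}\label{omega}
1/2\le1-|E_0|/D\le\omega_e\le1.
\end{equation}
To compute $p_e(w)$ we may replace each bundle by one edge of conductance $c_j$. Reroute $e$ to $\partial$, and ground $\partial$ and $F$. The current through the tail is then $I=1-p_e(w)$, and the voltage at $O$ is $DI=g^e_{\omega,s}(N,O)-Ig^e_{\omega,s}(O,O)$. Therefore
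\begin{equation}\label{core}
p_e(w)=1-\frac{g^e_{\omega,s}(N,O)}{D+g^e_{\omega,s}(O,O)},\qquad e\in E_0.
\end{equation}

Deleting a strand $\sigma$ of the $j$-th bundle changes $c_j$ into $c_j-1/\rho_\sigma$. It thus changes $s$ into a vector $s^\sigma$ with
$$\|s^\sigma-s\|\le1/\rho_\sigma\le1/\ell.$$
The crossing probabilities on $\sigma$ are given by \eqref{data} and \eqref{pi}, with $x=x_j$, $y=y_j$ and $g=g_{\omega,s^\sigma}$.

More generally, we may evaluate \eqref{data} and \eqref{pi} with $g=g_{\omega,s'}$ for any $s'\in[0,1)^k$. We say that the strand is \emph{balanced at $s'$} if the resulting numbers satisfy $p_i=1/r_i$ for all $i$. At an equilibrium, each strand $\sigma$ is balanced at $s^\sigma$.

Whatever $s'$, the numbers $u_x,u_y,a,b,\beta$ are $D+O(1)$ and lie in $[D,2D]$. Write $\rho=\rho_\sigma$ and $S:=a+b+\rho$, so that $A_i+B_i=S+r_i$. Then \eqref{pi} reads
\begin{equation}\label{approx}
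p_i=\Big(\frac{u_x}{A_i}+\frac{u_y}{B_i}\Big)\frac{1-Y_i}{1-Y_i'},
\end{equation}
where
$$Y_i:=\frac{\beta(u_x+u_y)}{u_xB_i+u_yA_i}\le\frac{8D}S,\qquad Y_i':=\frac{\beta^2}{A_iB_i}\le\frac{8D}S.$$
For a balanced strand, the inequality in Lemma \ref{formula} gives
\begin{equation}\label{small}
r_i\le\min(A_i,B_i)/D.
\end{equation}

The following lemma explains why a bundle behaves as a switch.

\begin{lemma}\label{switch}
Suppose that a strand of the $j$-th bundle is balanced at $s'$. Then $1/\rho\le\eps$ and $\log S=O(\ell)$. Moreover
\begin{align*}
f_j(s')\ge D^{-1/2}\quad&\Longrightarrow\quad K_j/\rho\ge1/\eps,\\
f_j(s')\le-D^{-1/2}\quad&\Longrightarrow\quad K_j/\rho\le\eps.
\end{align*}
\end{lemma}

\begin{proof}
The sequence $(A_i)$ increases and $(B_i)$ decreases. Let $i_0$ be the last index with $A_i\le B_i$. By \eqref{small} we have $A_1,B_\ell\le4D$, while $B_1,A_\ell\ge\ell$. So $1\le i_0<\ell$. Using \eqref{small} again,
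\begin{equation}\label{middle}
S\ge A_{i_0}\ge\frac{A_{i_0+1}}2\ge\frac S4,\qquad S\ge B_{i_0+1}\ge\frac{B_{i_0}}2\ge\frac S4.
\end{equation}

Let $i\le i_0$, so that $B_i\ge S/2$. By \eqref{approx}, the balance condition reads
$$\frac{r_i}{A_i}\Big(u_x+u_y\frac{A_i}{B_i}\Big)=1+O_D(1/S).$$
A first consequence is that $A_i\le5Dr_i$, and hence $\sum_{1\le i\le i_0}A_i\le5DS$. A second one is that $r_i/A_i=1/u_x+O_D(A_i/S)$. Set
$$\tau(u):=-\frac1{\log(1-1/u)}=u-\frac12+O(1/u).$$
Since $A_{i-1}=A_i(1-r_i/A_i)$, we get
$$\log(A_i/A_{i-1})=1/\tau(u_x)+O_D(A_i/S).$$
Summing over $i\le i_0$ and using \eqref{middle} yields $i_0=\tau(u_x)\log S+O_D(1)$. In the same way, $\ell-i_0=\tau(u_y)\log S+O_D(1)$. As $\log S=\log\rho+O_D(1)$, it follows that
$$\log\rho=\frac{\ell}{\tau(u_x)+\tau(u_y)}+O_D(1).$$
This proves the first two assertions.

By Lemma \ref{smooth} and \eqref{omega},
$$\tau(u_x)+\tau(u_y)=2D-1+\theta_j+f_j(s')+O(1/D).$$
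In view of the definition of $K_j$, we conclude that
$$\log\frac{K_j}\rho=\ell\,\frac{f_j(s')+O(1/D)}{4D^2+O(D)}+O_D(1),$$
which gives the two implications.
\end{proof}

Observe that $c_j$ is the average of $K_j/\rho_\sigma$ over the $j$-th bundle. So if the first implication applies to all its strands, then $s_j\ge1-\eps$. If the second one does, then $s_j\le\eps$.

\begin{lemma}\label{exist}
If $s^*$ is a strict rest state, there is an equilibrium $w$ with $\|s(w)-s^*\|\le\eps$.
\end{lemma}

\begin{proof}
Note that $s^*\in\{0,1\}^k$. Choose $\eta\in(0,1/2)$ such that no $f_j$ vanishes on the box $Q:=\{s\in[0,1]^k:\|s-s^*\|\le\eta\}$. Let $\imath$ be the coordinatewise projection onto $Q$. Define a continuous map $\tilde p$ on $\Delta$ by the formulas \eqref{core} and \eqref{pi}, with $s$ replaced by $\imath(s)$ and $s^\sigma$ by $\imath(s^\sigma)$.

Each $\tilde p_e(w)$ is the probability of crossing $e$ in a network which contains the core and the strand of $e$ (if any), with their weights unchanged, and in which $e$ is not a bridge. Since $\ell>|E_0|$, the path used in \eqref{lower} lies in this part of the network. So \eqref{lower} holds for $\tilde p$, and $\tilde p(\Delta)\subset\Delta$. By Brouwer's theorem, $\tilde p$ has a fixed point $w$.

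For this $w$, each strand $\sigma$ is balanced at $\imath(s^\sigma)\in Q$. On $Q$ the function $f_j$ has the sign of $f_j(s^*)$, and $|f_j|\ge D^{-1/2}$. Lemma \ref{switch} thus gives $\|s-s^*\|\le\eps$ and $\|s^\sigma-s^*\|\le2\eps$. So $\imath$ fixes $s$ and all the $s^\sigma$, and $p(w)=\tilde p(w)=w$.
\end{proof}

\subsection{The linearization}

Fix an equilibrium $w$, and let
$$M:=\Big(\frac{\partial\log p_e}{\partial\log w_{e'}}(w)\Big)_{e,e'\in E}.$$
Since $p(w)=w$, the matrix $\Phi'(w)$ is conjugate to $M-I$. We will show that $M$ is close to the sum of a substochastic matrix and a matrix of bounded rank.

On a strand $\sigma$, define the probability vector $\nu=\nu_\sigma$ by $\nu(i):=r_i/\rho$, and set
\begin{gather*}
\pi_i:=\frac{u_xB_i}{u_xB_i+u_yA_i},\\
(Ph)_i:=\frac{\pi_i}{A_i}\sum_{i'\le i}r_{i'}h_{i'}+\frac{1-\pi_i}{B_i}\sum_{i'\ge i}r_{i'}h_{i'}.
\end{gather*}
The matrix $P$ is substochastic, with defect
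$$\kappa_i:=1-(P\one)_i=\pi_i\frac a{A_i}+(1-\pi_i)\frac b{B_i}.$$
We also write $P$ for the block diagonal operator on $\CC^E$ which has these blocks on the strands and vanishes on the core.

Define $\Pi:\CC^E\to\CC^{E_0}\times\CC^k$ by $\Pi h=z$, where
$$z_e:=h_e\quad(e\in E_0),\qquad z_j:=\sum_{\sigma\text{ in bundle }j}\frac{\nu_\sigma h}{\rho_\sigma c_j}.$$
Each coordinate of $\Pi h$ is an average of coordinates of $h$, so $\|\Pi\|\le1$.

Let $\delta$ denote differentiation in the direction $h$ with respect to the variables $\log w_e$, extended linearly to complex $h$. Then $\delta r_i=-r_ih_i$ and $\delta\log c_j=z_j$. Hence
\begin{equation}\label{dg}
\delta g:=\delta g_{\omega,s}=\sum_{e\in E_0}\omega_ez_e\frac{\partial g_{\omega,s}}{\partial\omega_e}+\sum_js_j(1-s_j)z_j\frac{\partial g_{\omega,s}}{\partial s_j}
\end{equation}
is a linear function of $z$ alone.

\begin{lemma}\label{decomp}
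One has $M=P+L\Pi+R$, where $\|R\|=O_D(\eps)$ and $L$ is a linear map such that
\begin{equation}\label{L1}
\|Lz\|=O(1/D)\Big(\max_{e\in E_0}|z_e|+\max_js_j(1-s_j)|z_j|\Big).
\end{equation}
Moreover, on every strand of the $j$-th bundle,
\begin{equation}\label{L2}
(Lz)_i=\frac{\pi_i\,\delta g(N,x_j)+(1-\pi_i)\,\delta g(N,y_j)}{D}+O\big((D^{-2}+\kappa_i)\|z\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $e\in E_0$. By \eqref{core}, $(Mh)_e=\delta\log p_e$ depends only on $z$, and we take it as the definition of $(Lz)_e$. By Lemma \ref{smooth} it satisfies the bound \eqref{L1}.

Consider now a strand $\sigma$ of the $j$-th bundle, with ends $x,y$. We have
$$\delta s_j^\sigma=\frac{c_jz_j-\nu h/\rho}{(1+c_j-1/\rho)^2}=\delta s_j+O(\|h\|/\rho).$$
By Lemmas \ref{smooth} and \ref{switch}, it follows that $\delta g_{\omega,s^\sigma}=\delta g+O(\eps\|h\|)$. In particular the logarithmic derivatives of $u_x,u_y,\beta,A_i,B_i$ are all $O(\|h\|)$, and so are those of $Y_i$ and $Y_i'$. The last factor in \eqref{approx} therefore contributes $O_D(\eps\|h\|)$ to $\delta\log p_i$. The first factor contributes
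$$\pi_i\Big(\frac{\delta u_x}{u_x}-\frac{\delta A_i}{A_i}\Big)+(1-\pi_i)\Big(\frac{\delta u_y}{u_y}-\frac{\delta B_i}{B_i}\Big).$$
This equals $(Ph)_i+(Lz)_i+O(\eps\|h\|)$, if we set
$$(Lz)_i:=\pi_i\Big(\frac{\delta g(N,x)}{u_x}-\frac{\delta g(x,x)}{A_i}\Big)+(1-\pi_i)\Big(\frac{\delta g(N,y)}{u_y}-\frac{\delta g(y,y)}{B_i}\Big).$$
All the denominators are at least $D$, so \eqref{L1} follows from \eqref{dg}. Finally $1/u_x$ and $1/u_y$ are $1/D+O(D^{-2})$, and $\pi_i/A_i+(1-\pi_i)/B_i\le\kappa_i$. This gives \eqref{L2}.
\end{proof}

We need some information on the killed Markov chain with transition matrix $P$. The next lemma says that, started from $\nu$, it survives for a long time and is influenced equally by the two ends of the strand.

\begin{lemma}\label{chain}
On every strand, $\sum_{m\ge0}\|P^m\|=O(\ell)$. Furthermore, for each fixed $m\ge0$,
\begin{gather*}
\nu P^m\kappa=o(1),\qquad\nu P^m\one=1+o(1),\\
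\nu P^m\pi=\tfrac12+O(1/D)+o(1),
\end{gather*}
where the constant in $O(1/D)$ does not depend on $m$.
\end{lemma}

\begin{proof}
Associate to edge $i$ the interval $[A_{i-1}/S,A_i/S]\subset[0,1]$, of length $r_i/S$. Let $t_i$ be its midpoint, and set $\varphi_i:=t_i(1-t_i)$. Thus $t_i=(A_i-r_i/2)/S$ and $1-t_i=(B_i-r_i/2)/S$.

By \eqref{small} and $u_x/u_y=1+O(1/D)$, both $A_i/S$ and $1-\pi_i$ are equal to $t_i(1+O(1/D))$. Likewise both $B_i/S$ and $\pi_i$ are equal to $(1-t_i)(1+O(1/D))$. It follows that
\begin{equation}\label{tpi}
r_i/S=O(\varphi_i/D),\qquad\pi_i=1-t_i+O(\varphi_i/D).
\end{equation}
In particular $t(1-t)$ varies only by a factor $1+O(1/D)$ on each interval. Its mean over $[0,\alpha]$ is $\alpha(\frac12-\frac\alpha3)$. Comparing sums with integrals, we obtain
\begin{equation}\label{contr}
(P\varphi)_i\le\big(1+O(1/D)\big)\,\varphi_i\Big(\frac12-\frac{t_i}3+\frac12-\frac{1-t_i}3\Big)\le\frac34\,\varphi_i.
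\end{equation}
Since $1/S\le\varphi_i\le1$, we get $\|P^m\|\le\min(1,S(3/4)^m)$. The first assertion follows, because $\log S=O(\ell)$.

Next set $V_i:=A_i^{-1/2}+B_i^{-1/2}$. We have $\sum_{i'\le i}r_{i'}A_{i'}^{-1/2}\le2A_i^{1/2}$, and $B_{i'}\ge B_i$ for $i'\le i$. Together with the symmetric bounds, this gives $PV\le2V$ and $\nu V\le4\sqrt S/\rho$. As $\kappa\le\sqrt{2D}\,V$, we deduce that
$$\nu P^m\kappa\le2^{m+2}\sqrt{2DS}/\rho=o(1).$$
Hence also $\nu P^m\one=1-\sum_{m'<m}\nu P^{m'}\kappa=1+o(1)$.

Finally we use the identities
$$\sum_{i'\le i}r_{i'}t_{i'}=\frac{A_i^2-a^2}{2S},\qquad\sum_{i'\ge i}r_{i'}(1-t_{i'})=\frac{B_i^2-b^2}{2S}.$$
With \eqref{tpi}, they give
\begin{align*}
(Pt)_i&=\pi_i\frac{A_i}{2S}+(1-\pi_i)\Big(1-\frac{B_i}{2S}\Big)+O(\kappa_i)\\
&=\frac{t_i+1-\pi_i}2+O(r_i/S+\kappa_i)=t_i+O(\varphi_i/D+\kappa_i).
\end{align*}
Moreover $\nu t=(a+\rho/2)/S=\frac12+o(1)$, and $\sum_m\nu P^m\varphi\le4$ by \eqref{contr}. Thus $\nu P^mt=\frac12+O(1/D)+o(1)$, with a constant independent of $m$. The estimate on $\nu P^m\pi$ now follows from \eqref{tpi}.
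\end{proof}

We can now compare the spectrum of $\Phi'(w)$ with that of the $k\times k$ matrix $J(s)$, where $s=s(w)$.

\begin{lemma}\label{char}
Fix $\eta>0$, and allow the error terms to depend on $\eta$. There is a holomorphic function $\Psi$ on $\{\operatorname{Re}\mu>\eta\}$ such that, uniformly on this half-plane,
$$\Psi(\mu)=\det\Big(I-\frac{J(s)}{2\mu}\Big)+O(1/D)+o(1),$$
and such that $\mu/D$ is an eigenvalue of $\Phi'(w)$ whenever $\Psi(\mu)=0$.
\end{lemma}

\begin{proof}
Set $\lambda:=1+\mu/D$. Then $|\lambda|\ge1+\eta/D$, and
\begin{equation}\label{geom}
\sum_{m\ge0}\lambda^{-m-1}=\frac D\mu,\qquad\sum_{m\ge0}|\lambda|^{-m-1}\le\frac D\eta.
\end{equation}
Since $\|P\|\le1$ and $\|R\|=o(1)$, the matrix $\lambda-P-R$ is invertible, with inverse $\sum_m\lambda^{-m-1}P^m+o(1)$. Define
$$\Theta(\mu):=\Pi(\lambda-P-R)^{-1}L,\qquad\Psi(\mu):=\det(I-\Theta(\mu)).$$
The matrix $\Theta(\mu)$ has size $|E_0|+k$. By Lemma \ref{decomp} and Sylvester's determinant identity,
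$$\det(\lambda-M)=\det(\lambda-P-R)\,\Psi(\mu).$$
This proves the assertion about eigenvalues.

Let $\|z\|\le1$. Since $P$ vanishes on the core, \eqref{L1} gives
$$(\Theta(\mu)z)_e=O(1/D)+o(1),\qquad e\in E_0.$$
On a strand of the $j$-th bundle, \eqref{L2} and Lemma \ref{chain} give, for each $m$,
$$\nu P^mLz=\frac{\delta g(N,x_j)+\delta g(N,y_j)}{2D}+O(D^{-2})+o(1).$$
The left side is $O(1/D)$ uniformly in $m$. We may therefore multiply by $\lambda^{-m-1}$ and sum over $m$, using \eqref{geom} and dominated convergence. Averaging over the bundle, we find
$$(\Theta(\mu)z)_j=\frac{\delta g(N,x_j)+\delta g(N,y_j)}{2\mu}+O(1/D)+o(1).$$
By \eqref{dg} and \eqref{omega}, the coefficient of $z_{j'}$ in the numerator is $J_{jj'}(s)+O(1/D)$. So up to an error $O(1/D)+o(1)$, the matrix $I-\Theta(\mu)$ is block triangular with bounded entries, and its diagonal blocks are $I$ and $I-J(s)/(2\mu)$. Taking determinants ends the proof.
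\end{proof}

\subsection{Stability and instability}

\begin{proof}[Proof of Proposition \ref{transfer} (i)]
The set of rest states is compact. So there is $\eta>0$ such that, at every rest state, $J$ has an eigenvalue of real part larger than $2\eta$.

Suppose that the conclusion fails. Then there are $D_n\to\infty$ and, for each $n$, arbitrarily large $\ell_n$ such that $G_{D_n,\ell_n}$ has an equilibrium $w_n$ which is not linearly unstable. Choose $\ell_n$ so large that the previous lemmas apply, and that both $\eps$ and the term $o(1)$ in Lemma \ref{char} are at most $1/n$. Passing to a subsequence, we may assume that $s(w_n)$ converges to some $s^*$.

If $f_j(s^*)>0$, then for large $n$ every strand $\sigma$ satisfies $f_j(s^\sigma(w_n))\ge D_n^{-1/2}$. Lemma \ref{switch} gives $s_j(w_n)\ge1-1/n$, whence $s_j^*=1$. Similarly $f_j(s^*)<0$ implies $s_j^*=0$. Thus $s^*$ is a rest state.

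The functions $\Psi_n$ of Lemma \ref{char} converge uniformly on $\{\operatorname{Re}\mu>\eta\}$ to $\det(I-J(s^*)/(2\mu))$. This limit has a zero there and is not identically zero. By Hurwitz's theorem $\Psi_n$ has a zero for large $n$. So $w_n$ is linearly unstable, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer} (ii)]
Let $w$ be given by Lemma \ref{exist}. Then $s_j(1-s_j)\le\eps$ for all $j$. Set
$$\Pi_0h:=((h_e)_{e\in E_0},0),\qquad M_0:=P+L\Pi_0.$$
Lemma \ref{decomp} gives $\|M-M_0\|=O_D(\eps)$.

The matrix $M_0$ is block triangular with respect to $E_0$ and $E\setminus E_0$. Its block on $E_0$ and its off-diagonal block have norm at most $1/2$, by \eqref{L1}. Its block on $E\setminus E_0$ is $P$. By Lemma \ref{chain}, $\lambda-M_0$ is thus invertible for all $|\lambda|\ge1$, with $\|(\lambda-M_0)^{-1}\|=O(\ell)$.

Since $\ell\eps\to0$ as $\ell\to\infty$, the matrix $\lambda-M$ is also invertible for all $|\lambda|\ge1$. The spectrum of $M$ therefore lies in the open unit disc, and $w$ is linearly stable.
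\end{proof}

\subsection{Two circuits}

It remains to exhibit suitable circuits. In the first one, switch $1$ activates switch $2$, which in turn inhibits switch $1$.

\begin{lemma}\label{osc}
There is a circuit with a unique rest state, which is unstable, and whose graphs $G_{D,\ell}$ are series-parallel.
\end{lemma}

\begin{proof}
Let $x_1=N$. The core has seven edges: a path of length $2$ from $x_1$ to $x_2$, a path of length $2$ from $x_2$ to $O$, the edge $NO$, and two pendant edges $y_1x_2$ and $y_2O$. The switches are $\{x_1,y_1\}$ and $\{x_2,y_2\}$, with
$$\theta_1=13/11,\qquad\theta_2=5/11.$$
So the edge $NO$ is in parallel with a series of two identical cells. Each cell is a path of length $2$, in parallel with a switch followed by an edge. Thus $G_{D,\ell}$ is series-parallel.

Let a unit current flow from $N$ to $O$ in $\Gamma(\one,s)$, and let $\mathcal I$ be the current through the cells. In cell $j$, the fraction of $\mathcal I$ that takes the switch is
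$$\alpha_j:=\frac{2}{3+(1-s_j)/s_j}=\frac{2s_j}{1+2s_j}\in[0,2/3].$$
The voltage drop is $2(1-\alpha_j)\mathcal I$ across the cell, and $\alpha_j\mathcal I$ across its pendant edge. The current $1-\mathcal I$ through the edge $NO$ equals the total drop, so $\mathcal I=1/(5-2\alpha_1-2\alpha_2)$. With $\bar\alpha_j:=\alpha_j-\frac13\in[-\frac13,\frac13]$, we find
\begin{align*}
f_1&=(6-\alpha_1-4\alpha_2)\,\mathcal I-\frac{13}{11}=\frac{\mathcal I}{11}\,(15\bar\alpha_1-18\bar\alpha_2),\\
f_2&=(2-\alpha_2)\,\mathcal I-\frac5{11}=\frac{\mathcal I}{11}\,(10\bar\alpha_1-\bar\alpha_2).
\end{align*}

Consider a rest state. If $f_2>0$, then $\bar\alpha_2=\frac13$, so $f_1<0$. This forces $\bar\alpha_1=-\frac13$ and $f_2<0$, which is absurd. The case $f_2<0$ is symmetric. Hence $f_2=0$, and $|\bar\alpha_1|\le\frac1{30}$. So $s_1\in(0,1)$, which forces $f_1=0$. It follows that $\bar\alpha_1=\bar\alpha_2=0$, and the only rest state is $s=(\frac14,\frac14)$.

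At this point $\mathcal I=3/11$ and $s_j(1-s_j)\,d\alpha_j/ds_j=1/6$. Therefore
$$J(s)=\frac1{242}\begin{pmatrix}15&-18\\10&-1\end{pmatrix},$$
whose eigenvalues are $(7\pm2i\sqrt{29})/242$.
\end{proof}

\begin{lemma}\label{memory}
For every $k\ge1$ there is a circuit for which all points of $\{0,1\}^k$ are strict rest states, and whose graphs $G_{D,\ell}$ are series-parallel.
\end{lemma}

\begin{proof}
The core consists of a path $O=x_0,x_1,\dots,x_k=N$ and, for each $1\le j\le k$, a path of length $4k$ from $x_{j-1}$ to a new vertex $y_j$. The switches are the pairs $\{x_j,y_j\}$, with $\theta_j=2j-\frac12$. So $H$ is a series of $k$ cells, each made of an edge in parallel with a bundle followed by a path.

Let $s\in\{0,1\}^k$. The voltage drop from $x_i$ to $x_{i-1}$ is $1$ if $s_i=0$, and $4k/(4k+1)$ if $s_i=1$. If $s_j=0$, then $y_j$ has the voltage of $x_{j-1}$, and $f_j(s)\le2j-1-\theta_j<0$. If $s_j=1$, then $y_j$ has the voltage of $x_j$, and
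$$f_j(s)\ge2j\,\frac{4k}{4k+1}-\theta_j=\frac12-\frac{2j}{4k+1}>0.$$
Thus $s$ is a strict rest state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the circuit of Lemma \ref{osc}, with $D$ and $\ell$ large. By Proposition \ref{transfer} (i), all equilibria on $G_{D,\ell}$ are linearly unstable. Proposition \ref{limits} and Theorem \ref{nonconv} then show that $(X_n)$ converges with probability zero. This is (i).

Take now the circuit of Lemma \ref{memory}. For large $D$ and $\ell$, Proposition \ref{transfer} (ii) provides $2^k$ linearly stable equilibria, which are distinct because $\eps<1/2$. Theorem \ref{conv} gives (ii). The last assertion follows from the construction and from Proposition \ref{limits}.
\end{proof}

\section{Almost sure convergence for long tails}\label{sec-tail}

In the previous section the bundles were chosen after $D$. This order matters, as the following general result shows.

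\begin{theorem}
Let $H$ be as in Section \ref{sec-form}. If $D$ is large enough, depending on $H$, then $W(n)/n$ converges a.s. to a deterministic vector with positive coordinates.
\end{theorem}

\begin{proof}
View $H$ as a circuit without switches. For large $D$ we have $\Delta\subset[3/4,1]^E$, and \eqref{core} shows that $p$ is $\frac12$-Lipschitz on $[1/2,1]^E$ for the supremum norm. By Lemma \ref{box}, it has a unique fixed point $\chi$ in $\Delta$. By Proposition \ref{limits}, a.s. $X_n\in[1/2,1]^E$ for large $n$. Hence \eqref{cesaro} gives
$$\limsup_{n\to\infty}\|X_n-\chi\|\le\limsup_{n\to\infty}\|p(X_n)-p(\chi)\|\le\frac12\limsup_{n\to\infty}\|X_n-\chi\|,$$
so that $X_n\to\chi$ a.s.
\end{proof}

\begin{thebibliography}{KMS2}

\bibitem[AM]{AM} W. Armfield and C. Mailler, \emph{The forward-loop-erased ants walk}, arXiv:2610.18453.

\bibitem[B1]{B} M. Bena\"im, \emph{Vertex-reinforced random walks and a conjecture of Pemantle}, Ann. Probab. 25 (1997), 361--392.

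\bibitem[B2]{B2} M. Bena\"im, \emph{Dynamics of stochastic approximation algorithms}, S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. 1709, Springer (1999), 1--68.

\bibitem[BRS]{BRS} M. Bena\"im, O. Raimond and B. Schapira, \emph{Strongly vertex-reinforced-random-walk on a complete graph}, ALEA 10 (2013); arXiv:1208.6375.

\bibitem[BD]{BD} O. Brandi\`ere and M. Duflo, \emph{Les algorithmes stochastiques contournent-ils les pi\`eges?}, Ann. Inst. H. Poincar\'e Probab. Statist. 32 (1996), 395--427.

\bibitem[K]{K} A. Kelley, \emph{The stable, center-stable, center, center-unstable, unstable manifolds}, J. Differential Equations 3 (1967), 546--570.

\bibitem[KMS1]{KMS1} D. Kious, C. Mailler and B. Schapira, \emph{Finding geodesics on graphs using reinforcement learning}, Ann. Appl. Probab. 32 (2022); arXiv:2010.04820.

\bibitem[KMS2]{KMS2} D. Kious, C. Mailler and B. Schapira, \emph{The trace-reinforced ants process does not find shortest paths}, J. \'Ec. polytech. Math. 9 (2022); arXiv:2106.10559.

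\bibitem[LP]{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press (2016).

\bibitem[MV]{MV} C. Mailler and Z. Varin, \emph{The two-nest ants process on triangle-series-parallel graphs}, arXiv:2601.22855.

\bibitem[P]{P} R. Pemantle, \emph{Nonconvergence to unstable points in urn models and stochastic approximations}, Ann. Probab. 18 (1990), 698--712.

\bibitem[S]{S} M. Shub, \emph{Global Stability of Dynamical Systems}, Springer (1987).

\bibitem[W]{W} D. Williams, \emph{Probability with Martingales}, Cambridge University Press (1991).

\end{thebibliography}

\end{document}
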